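\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Cas}{\mathcal{C}^2}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\tc}{\tilde c}

\title{$SL(2,R)\times U(1)$ symmetry and gravitational quasinormal modes of the self-dual warped AdS black hole in arbitrary higher curvature gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scalar, vector and spinor waves on the self-dual warped AdS black hole are eigenfunctions of the quadratic Casimir of $SL(2,R)\times U(1)$, and this determines their quasinormal modes. We solve the corresponding problem for the metric perturbation in every three dimensional theory whose Lagrangian is a function of the curvature plus a gravitational Chern-Simons term. The linearized theory depends on six constants. Modulo diffeomorphisms, its solutions with nonzero azimuthal number are annihilated by one polynomial in the Casimir and the $U(1)$ generator, which is at most cubic in the Casimir and which we find in closed form. Its roots give the conformal weights of the gravitons. Under a nondegeneracy condition, we prove that the towers built on these weights contain all the quasinormal modes with nonzero azimuthal number. The weights known in topologically massive and new massive gravity are special cases. In a generic theory there are three families of modes, whose eikonal frequencies differ from those set by the photon ring.
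\end{abstract}

\section{Introduction}

The self-dual warped AdS black hole \cite{CN} has the geometry of a fixed polar angle section of the near-extremal Kerr throat. Kapec, Lupsasca and Strominger \cite{KLS} used it as a soluble model of the relation between the photon ring and the ringdown, and showed that its scalar quasinormal modes form highest weight representations of the $SL(2,R)$ isometry. Building on the algebraic treatments of the BTZ black hole in \cite{SS,Zhang}, Chen, Guo, Shi and Zhang \cite{CGSZ} then showed that scalar, vector and spinor fields all obey $\Cas\Phi=\lambda\Phi$. Here $\Cas$ is the quadratic Casimir of $SL(2,R)\times U(1)$ and $\lambda$ is a constant. It follows that mass and spin are irrelevant in the eikonal limit. The metric perturbation was left open in \cite{CGSZ}.

What is known about the metric perturbation has been obtained one theory at a time. The tensor modes of \cite{CL} solve a postulated first order equation, which is not the linearized field equation of gravity. In topologically massive gravity (TMG) \cite{DJT}, Anninos, Esole and Guica \cite{AEG} computed the highest weight gravitons of warped AdS in a gauge adapted to the fibre. Ghodsi and Mahdavian Yekta \cite{GY} did so in new massive gravity (NMG) \cite{BHT} and in a six derivative extension of it. Waves of Kerr-Schild type are known in several massive gravities \cite{HMT,GV}. For a general higher curvature Lagrangian, the warped backgrounds and their entropy are understood \cite{GST,DDNZ}, and so is the spectrum around maximally symmetric vacua \cite{Bueno}. We are not aware of a determination of the spectrum around the warped vacua.

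In this paper we determine it for an arbitrary function of the curvature, with or without a Chern-Simons term. The equation $\Cas\Phi=\lambda\Phi$ is replaced by $P(\Cas,z)\,\delta g=0$, where $z$ is the normalized $U(1)$ generator and $P$ is the explicit polynomial (\ref{P}). This is an operator identity on all solutions with nonzero azimuthal number, so we can also prove that the algebraic construction misses no quasinormal mode, under the conditions stated in result (C) below. We take the gauge condition from \cite{AEG}. The other tools are boost weighted derivatives in the spirit of \cite{GHP} and the dreibein formulation familiar from Chern-Simons-like gravity \cite{CSlike}. The weights of TMG and NMG are not new and serve here as checks.

Section \ref{s2} describes the background and the couplings. Section \ref{s3} expresses the Casimir through two ladder operators and fixes the gauge. In Section \ref{s4} we derive the master equation, the quasinormal spectrum and its eikonal limit. Section \ref{s5} concludes, and two appendices contain the algebra. We set the radius $\ell$ of \cite{CGSZ} to one.

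\section{The black hole, its null frame and the gravitational couplings}\label{s2}

The metric is
\begin{equation}
ds^2=\frac{-dT^2+dx^2}{\sinh^2x}+\Lambda^2(d\phi+\coth x\,dT)^2=2e^+e^-+(e^3)^2 ,
\end{equation}
with $\phi\sim\phi+2\pi$, the boundary at $x=0$ and the horizon at $x=\infty$. The frame is
\begin{equation}
e^\pm=\frac{dx\mp dT}{\sqrt2\sinh x},\qquad e^3=\Lambda(d\phi+\coth x\,dT),
\end{equation}
and we choose the orientation $\epsilon=e^3\wedge e^+\wedge e^-$. Throughout, $\Lambda>0$ and
\begin{equation}
\Delta\equiv\Lambda^2-1\neq0 .
\end{equation}
The Killing fields are then spanned by
\begin{equation}
W_0=\partial_\phi,\quad L_0=-\partial_T,\quad L_{\pm1}=e^{\pm T}(-\cosh x\,\partial_T\mp\sinh x\,\partial_x+\sinh x\,\partial_\phi),
\end{equation}
with $[L_0,L_{\pm1}]=\mp L_{\pm1}$, $[L_{+1},L_{-1}]=2L_0$ and $W_0$ central.

For Lorentz vector valued forms we write $a\cdot b=a^+b^-+a^-b^++a^3b^3$ and
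\begin{equation}
(a\times b)^\pm=\pm(a^3b^\pm-a^\pm b^3),\qquad (a\times b)^3=a^+b^--a^-b^+ ,
\end{equation}
with wedge products understood. The spin connection obeys $d_\omega e\equiv de+\omega\times e=0$. Its curvature is
\begin{equation}
R^a=\big(d\omega+\tfrac12\omega\times\omega\big)^a=X^a{}_b\Sigma^b,\qquad \Sigma=\tfrac12e\times e ,
\end{equation}
where $X^a{}_b=-G^a{}_b$ is minus the Einstein tensor. For the black hole,
\begin{equation}
\omega^\pm=\tfrac\Lambda2e^\pm,\quad \omega^3=\coth x\,dT-\tfrac\Lambda2e^3,\quad X=\mathrm{diag}(\bar X_1,\bar X_1,\bar X_3),
\end{equation}
with $\bar X_1=-\Lambda^2/4$ and $\bar X_3=\bar X_1+\Delta$.

In three dimensions $X$ determines the Riemann tensor, so the theories of interest are
\begin{equation}\label{action}
I=\int\F(X)\,\epsilon+\frac\kappa2\int\Big(\omega\cdot d\omega+\frac13\,\omega\cdot(\omega\times\omega)\Big).
\end{equation}
Here $\F$ is any Lorentz invariant function that is smooth near the background. Since $\Delta\neq0$, the eigenvalues of a nearby $X$ can be written as $X_1\pm\varepsilon$ and $X_3$, and $\F$ is a smooth function of $X_1$, $X_3$ and $\varepsilon^2$. We define, on the background,
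\begin{equation}\label{couplings}
p_1=\frac12\frac{\partial\F}{\partial X_1},\quad p_3=\frac{\partial\F}{\partial X_3},\quad \eta=\frac{p_3-p_1}{\Delta},\quad \gamma=\frac{\partial\F}{\partial\varepsilon^2},\quad \alpha_{ab}=\frac{\partial^2\F}{\partial X_a\partial X_b},
\end{equation}
where $a,b\in\{1,3\}$ in $\alpha_{ab}$. Appendix A shows that the background field equations consist of one condition on the value of $\F$ and the relation
\begin{equation}\label{bg}
p_1+(3\Lambda^2-1)\eta=\tfrac32\Lambda\kappa .
\end{equation}
We assume that both hold. They can always be met by adjusting the cosmological and Einstein-Hilbert terms, which do not affect the six constants $\kappa,\eta,\gamma,\alpha_{11},\alpha_{13},\alpha_{33}$.

\section{Ladder operators, the quadratic Casimir and gauge fixing}\label{s3}

Each frame component of a tensor has a weight $j$ under boosts of $e^\pm$, normalized so that the component $\xi^\pm$ of a vector has $j=\pm1$. For a component $f$ of weight $j$ we define $D_\pm$ and $z$ by
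\begin{equation}
df+j\coth x\,f\,dT=(D_-f)e^++(D_+f)e^-+(zf)e^3 .
\end{equation}
With the abbreviation $q=j-\partial_\phi$, this gives
\begin{equation}
z=\frac{\partial_\phi}{\Lambda},\qquad D_\pm=\frac{1}{\sqrt2}\big[\sinh x\,(\partial_x\pm\partial_T)\pm q\cosh x\big].
\end{equation}
The operator $D_\pm$ changes the weight by $\pm1$. All three operators change sign under integration by parts. They are built from an invariant connection, so they commute with the Lie derivatives along Killing fields, which act on components as
\begin{equation}
\Lie_{W_0}=\Lambda z,\quad \Lie_{L_0}=-\partial_T,\quad \Lie_{L_{\pm1}}=-e^{\pm T}(\cosh x\,\partial_T\pm\sinh x\,\partial_x+q\sinh x).
\end{equation}
We use the letter $z$ also for its eigenvalue, which is $im/\Lambda$ for azimuthal number $m$.

Composing these expressions, we find the $SL(2,R)$ Casimir
\begin{align}
\Lie^2&=\Lie_{L_0}^2-\tfrac12(\Lie_{L_{+1}}\Lie_{L_{-1}}+\Lie_{L_{-1}}\Lie_{L_{+1}})\nonumber\\
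&=\sinh^2x\,(\partial_x^2-\partial_T^2-q^2)-2q\sinh x\cosh x\,\partial_T\label{casimir}
\end{align}
and the identity
\begin{equation}\label{ladder}
2D_\pm D_\mp=\Lie^2-q(q\mp1).
\end{equation}
The Casimir of \cite{CGSZ} is $\Cas=\Lie^2-\Delta z^2$. We set
\begin{equation}
s=\Cas-z^2,\qquad c_\pm=\tfrac12(s\pm\Lambda z),\qquad \tc_\pm=\tfrac12(s-2\pm3\Lambda z).
\end{equation}
By (\ref{ladder}), a step from weight $0$ to $\pm1$ and back equals $c_\pm$, and a step from $\pm1$ to $\pm2$ and back equals $\tc_\pm$. The same holds for the steps taken in the opposite order.

We decompose the metric perturbation as
\begin{equation}
\delta g=4\sigma\,e^+e^-+2A_+e^-e^-+2A_-e^+e^++2e^3(\chi_0e^3+\chi_+e^-+\chi_-e^+),
\end{equation}
where $A_\pm$ have weight $\pm2$, $\chi_\pm$ have weight $\pm1$, and $\sigma,\chi_0$ have weight $0$. A pure gauge perturbation $K\xi\equiv\Lie_\xi g=2e\cdot d_\omega\xi$ has
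\begin{equation}\label{gauge}
\begin{gathered}
A_\pm=D_\pm\xi^\pm,\qquad 2\sigma=D_-\xi^++D_+\xi^-,\\
\chi_0=z\xi^3,\qquad \chi_\pm=(z\mp\Lambda)\xi^\pm+D_\pm\xi^3 .
\end{gathered}
\end{equation}
The second line is a triangular system for $\xi$ with determinant $-zw$, where
\begin{equation}
u_\pm=\Lambda\mp z,\qquad w=u_+u_- .
\end{equation}
For $m\neq0$ we have $zw\neq0$. Hence every gauge orbit contains exactly one perturbation with $\chi_0=\chi_\pm=0$.

Let $\E\,\delta g=0$ be the linearized field equation. Diffeomorphism invariance gives $\E K=0$ and $K^\dagger\E=0$, where $\dagger$ denotes the formal transpose. Suppose that the three equations conjugate to $A_\pm$ and $\sigma$ hold. Then $K^\dagger\E=0$ is the transposed triangular system for the other three equations, so for $m\neq0$ these hold as well. No equation is therefore lost by fixing the gauge in the action.

\section{$SL(2,R)\times U(1)$ symmetry and gravitational quasinormal modes}\label{s4}

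We begin with the quadratic action in the gauge $\chi=0$. Introduce
\begin{equation}\label{defs}
\begin{gathered}
\rho=\kappa-2\eta\Lambda,\qquad E_\pm=\kappa\mp2\eta z,\qquad F_\pm=\rho\mp\gamma z,\\
N_\pm=E_\pm c_\pm+u_\pm^2F_\pm,\qquad M=-\frac{u_-^2E_+\tc_+-u_+^2E_-\tc_-}{z},\qquad r=s+3\Lambda^2-2 .
\end{gathered}
\end{equation}
All of these are polynomials in $s$ and $z$. The calculation in Appendix A gives the variations of $X_1$ and $X_3$ as
\begin{equation}\label{U}
U_1=w\sigma,\qquad U_3=D_-^2A_++D_+^2A_--r\sigma ,
\end{equation}
and the quadratic Lagrangian as
\begin{equation}\label{Q}
Q=-A_-zN_+A_++\sigma u_-E_+D_-^2A_++\sigma u_+E_-D_+^2A_-+\tfrac12\sigma M\sigma+\tfrac12\alpha_{ab}U_aU_b .
\end{equation}
With $\Pi_a=\alpha_{ab}U_b$, the field equations are
\begin{equation}\label{eom}
\begin{aligned}
-zN_+A_++D_+^2(u_-E_+\sigma+\Pi_3)&=0,\\
u_-E_+D_-^2A_++u_+E_-D_+^2A_-+M\sigma+w\Pi_1-r\Pi_3&=0,\\
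zN_-A_-+D_-^2(u_+E_-\sigma+\Pi_3)&=0 .
\end{aligned}
\end{equation}
We write them as $\M(A_+,\sigma,A_-)^T=0$.

Each entry of $\M$ is a polynomial in $s,z$ times the power of $D_+$ or $D_-$ that produces the required change of weight. By (\ref{ladder}), matrices of this form make up an algebra. It is represented by ordinary polynomial matrices if we replace every upward step $D_+$ by $1$ and every downward step $D_-$ by the polynomial $D_-D_+$ for that step. This defines $\det\M$. By the Cayley-Hamilton theorem the adjugate of $\M$ is a polynomial in $\M$ with coefficients polynomial in $s,z$, so it is again a differential operator. Applying it to (\ref{eom}), we see that $\det\M$ annihilates $A_\pm$ and $\sigma$.

The determinant is evaluated in Appendix B. In terms of the bracket
\begin{equation}
\{f,g\}=\frac{f_+g_--f_-g_+}{z},
\end{equation}
it is $\det\M=z^2w^2P$, where
\begin{equation}\label{P}
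\boxed{\begin{aligned}
P&=\{\Omega\tc,N\}-\alpha_{11}N_+N_--4\alpha_{33}\,\tc_+\tc_-\big[\rho(\rho-\eta\Lambda)-\gamma(\eta s+\gamma z^2)\big],\\
\Omega_\pm&=\big(E_\pm+2\alpha_{13}u_\pm-3\Lambda\alpha_{33}\big)F_\pm+\big(\alpha_{11}\alpha_{33}-\alpha_{13}^2\big)c_\pm .
\end{aligned}}
\end{equation}
The subscripts $\pm$ are exchanged by $z\to-z$. Thus $P$ is a polynomial in $\Cas$ and $z^2$, and its total degree in these variables is at most three. We have proved our first result.

\medskip\noindent
\textbf{(A)} \emph{In any theory (\ref{action}) that admits the black hole, every solution of the linearized equations with azimuthal number $m\neq0$ is gauge equivalent to a unique solution with $\chi=0$. This solution obeys}
\begin{equation}\label{master}
P(\Cas,z)\,\delta g=0,\qquad z=im/\Lambda .
\end{equation}

We turn to the highest weight modes, defined by $\Lie_{L_{+1}}\delta g=0$ and $\Lie_{L_0}\delta g=h\,\delta g$. For the moment we unwrap $\phi$ and allow any complex $z$. A component of weight $j$ must be a multiple of
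\begin{equation}\label{fj}
f_j=e^{-hT+\Lambda z\phi}\,e^{(\Lambda z-j)x}\sinh^hx ,
\end{equation}
and these functions satisfy
\begin{equation}\label{Df}
D_\pm f_j=\frac{h\pm(j-\Lambda z)}{\sqrt2}f_{j\pm1},\qquad \Lie^2f_j=h(h-1)f_j .
\end{equation}
On such modes $K$, $\E$ and $K^\dagger$ become matrices of sizes $6\times3$, $6\times6$ and $3\times6$ that depend polynomially on $(h,z)$. By (\ref{Df}), $K^\dagger(h,z)$ is the transpose of $K(1-h,-z)$. The kernel of $K$ consists of highest weight Killing fields. These are $W_0$ and $L_{+1}$, which have $z=0$ and $h=0,-1$. Hence $K$ and $K^\dagger$ have rank three except at the four points
\begin{equation}\label{exc}
z=0,\qquad h\in\{-1,0,1,2\}.
\end{equation}

Near any other point, $\E$ induces a holomorphic map $\bar\E:\mathbb C^6/\mathrm{im}\,K\to\ker K^\dagger$ between bundles of rank three. Its kernel is the space of solutions modulo gauge. We have $\M=\pi\bar\E\iota$, where $\iota$ maps the subspace $\chi=0$ into the quotient and $\pi$ is the transpose of $\iota$ at $(1-h,-z)$. Up to a nowhere vanishing factor, $\det\iota$ is the determinant of the second line of (\ref{gauge}), which is $-zw$. The same holds for $\det\pi$. Cancelling $z^2w^2$, we conclude that $\det\bar\E$ equals $P$ times a nowhere vanishing function. This includes the values $z=0,\pm\Lambda$, at which the gauge $\chi=0$ fails.

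It is enough here to consider highest weight gauge parameters. Indeed, if a highest weight tensor equals $\Lie_\xi g$, then $(\Lie_{W_0}-\Lambda z)\xi$, $(\Lie_{L_0}-h)\xi$ and $\Lie_{L_{+1}}\xi$ are Killing fields. Killing fields have $z=0$ and $L_0$ weights $0,\pm1$. Away from (\ref{exc}) we can therefore add a Killing field to $\xi$ so as to remove the first expression (if $z\neq0$) or the second (if $z=0$). The other two then vanish because of their weights. This gives the second result.

\medskip\noindent
\textbf{(B)} \emph{For any complex $(h,z)$ outside (\ref{exc}), a highest weight solution that is not pure gauge exists if and only if $P\big(h(h-1)-\Delta z^2,z\big)=0$.}
\medskip

Now fix an integer $m\neq0$. Assume that $P(\,\cdot\,,im/\Lambda)$ is not identically zero and has simple roots $\lambda_i$. There are at most three of them. Define
\begin{equation}\label{h}
h_i=\frac12+\sqrt{\frac14+\lambda_i-\Big(1-\frac1{\Lambda^2}\Big)m^2},\qquad \mathrm{Re}\,h_i\geq\frac12 .
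\end{equation}
When the square root is imaginary, either sign may be chosen, as for the two scalar branches in \cite{KLS}. By a quasinormal mode we mean a nonzero solution of (\ref{eom}), proportional to $e^{-i\omega T+im\phi}$, with two properties. It is smooth on the future horizon, and its expansion at $x=0$ contains only the powers $x^{h_i+k}$ with $k=0,1,2,\dots$.

Smooth coordinates on the future horizon are $T-x$, $\phi+x$ and $y=e^{-2x}$, and a smooth frame is given by $e^{\pm x}e^\pm$ and $e^3$. Smoothness thus means that $e^{jx}f$ is smooth in these coordinates for each component $f$ of weight $j$. The functions (\ref{fj}) have this property and behave as $x^h$ at the boundary. The Lie derivatives preserve both conditions. So (B) provides a highest weight quasinormal mode $\delta g^{(i0)}$ for each $h_i$, together with its descendants
\begin{equation}\label{tower}
\delta g^{(in)}=\Lie_{L_{-1}}^n\delta g^{(i0)},\qquad n=0,1,2,\dots .
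\end{equation}
None of these vanishes, since $\Lie_{L_{+1}}\delta g^{(in)}=n(2h_i+n-1)\,\delta g^{(i,n-1)}$.

Conversely, take any quasinormal mode. By (\ref{master}) it is a sum of eigenfunctions of $\Cas$ with eigenvalues $\lambda_i$. The projectors onto them are polynomials in $\Cas$, so each nonzero summand is again a quasinormal mode. Consider one summand, write $h=h_i$ and $\nu=i\omega$, and let $\psi(x)$ be the radial part of a nonzero component of weight $j$. By (\ref{casimir}), with $q=j-im$,
\begin{equation}
\psi''=\Big[\nu^2+q^2-2q\nu\coth x+\frac{h(h-1)}{\sinh^2x}\Big]\psi .
\end{equation}
The exponents at $x=0$ are $h$ and $1-h$. The power $x^{1-h}$ is not among the allowed ones unless $h=\frac12$, and in that case the second solution contains a logarithm. Hence
\begin{equation}
\psi\propto e^{(\nu-q)x}(1-y)^h\;{}_2F_1(h-\nu,\,h+q;\,2h;\,1-y).
\end{equation}

Smoothness on the horizon requires the hypergeometric factor to be smooth at the regular singular point $y=0$, and hence analytic there. It is then entire and of polynomial growth, so it is a polynomial. This happens only if $h-\nu$ or $h+q$ is a nonpositive integer. If $h-im\notin\mathbb Z$, the second possibility is excluded, and $\nu=h+n$.

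Each component of the summand is now a multiple of $\Lie_{L_{-1}}^nf_j$, because both solve the same radial equation with the same exponent. The summand is therefore the $n$th descendant of a highest weight tensor. That tensor solves (\ref{eom}), since $\Lie_{L_{-1}}^n$ commutes with $\M$ and is injective on such tensors. We arrive at the third result.

\medskip\noindent
\textbf{(C)} \emph{Let $m\neq0$, and let $P(\,\cdot\,,im/\Lambda)$ be nonzero with simple roots. Suppose that $h_i-im\notin\mathbb Z$ for all $i$, which is automatic when the roots are real. Then every quasinormal mode is a linear combination of descendants (\ref{tower}), and the quasinormal frequencies are exactly}
\begin{equation}\label{spectrum}
\omega_{imn}=-i(h_i+n),\qquad n=0,1,2,\dots .
\end{equation}

Results (A)--(C) persist when the Lagrangian also contains covariant derivatives of the curvature, although $P$ is then no longer given by (\ref{P}). The background connection differs from the one defining $D_\pm$ by constants, and the background curvature has constant frame components. The entries of $\M$ are thus polynomials in $D_\pm$ and $z$ of definite weight, and (\ref{ladder}) brings them to the form used above. The proof of (B) shows that $z^2w^2$ divides $\det\M$, and the quotient serves as $P$.

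Let us evaluate (\ref{P}) in an example. General massive gravity \cite{BHT,Tonni} contains, besides the Einstein-Hilbert, cosmological and Chern-Simons terms,
\begin{equation}
b\Big(R_{ab}R^{ab}-\frac38R^2\Big)=b\Big(2\varepsilon^2-2X_1X_3+\frac12X_3^2\Big).
\end{equation}
Thus $\eta=\gamma=-\alpha_{13}=2b$, $\alpha_{11}=0$, $\alpha_{33}=b$ and $\rho=\kappa-4b\Lambda$. As explained in Appendix B, the polynomial becomes
\begin{align}
P={}&2b\Delta z^2\big[\rho(\rho+b\Lambda)-4b^2\Cas\big]+3\Lambda(\rho^2-3b\Lambda\rho-4b^2)\big[(\rho+2b\Lambda)\Cas+\rho\Delta\big]\nonumber\\
&-2b(\Cas-2)\big[2b(3\Lambda\rho+b\Lambda^2+2b)\Cas+\rho(\rho+b\Lambda)\Delta\big].\label{GMG}
\end{align}
The first term shows that the eigenvalue of $\Cas$ in general depends on $m$. This does not happen for the fields considered in \cite{CGSZ}.

Four special cases can be compared with independent calculations.
\begin{enumerate}
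\item In TMG, $b=0$ and $P=3\Lambda\kappa^3(\Cas+\Delta)$. With $\lambda=1-\Lambda^2$, Eq.~(\ref{h}) is Eq.~(4.7) of \cite{AEG}.
\item In NMG, $\kappa=0$ and
\begin{equation}
\frac{P}{4b^3}=(11\Lambda^2-2)(\Cas)^2-(48\Lambda^4+10\Lambda^2-4)\Cas-12\Lambda^2\Delta(7\Lambda^2-2)+2\Delta z^2(3\Lambda^2-\Cas).
\end{equation}
Multiplied by $-\Lambda^2$, this is the polynomial $P_2$ in Eq.~(4.11) of \cite{GY}, whose variables are $u=(h-\frac12)^2$, $k=m$ and $\sigma=\Lambda$. Here the term of highest order in $k$ that is independent of $\Lambda$ is to be read as $-11k^4$, the value for which $k$ drops out at $\Lambda=1$.
\item Solutions with $\sigma=A_-=D_-A_+=0$ require $\tc_+=N_+=0$. In TMG and NMG this gives the conditions (4.11) and (4.12) of \cite{GV} for Kerr-Schild waves. In the notation of that paper, $\Lambda=2\nu/\sqrt{\nu^2+3}$ and $z=-\omega\ell/\sqrt{\nu^2+3}$.
\item For $\F=f(R)$ we have $\eta=\gamma=0$ and $\alpha_{11}=2\alpha_{13}=4\alpha_{33}=16f''$, so that
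\begin{equation}
P=\kappa^2(\Cas+\Delta)\big[3\Lambda(\kappa+4\Lambda f'')-16f''(\Cas+\Delta)\big].
\end{equation}
By (\ref{bg}) the second root is $f'/(4f'')-R/2$. This is the mass squared of $\delta R$ obtained by linearizing the trace equation $2\Box f'+f'R-\frac32f=0$.
\end{enumerate}

Finally we consider large $|m|$. To leading order $N_\pm=\mp z(\eta s+\gamma z^2)$, and the part of (\ref{P}) that is cubic in $s$ and $z^2$ factorizes as
\begin{equation}\label{top}
(\eta s+\gamma z^2)\Big[\Big(\gamma\alpha_{33}+\frac{\alpha_{11}\alpha_{33}-\alpha_{13}^2}{2}\Big)s^2+(2\eta\gamma+\eta\alpha_{11}+2\gamma\alpha_{13})sz^2+\gamma\alpha_{11}z^4\Big].
\end{equation}
Let $s+v^2z^2$ be a simple factor of the highest nonvanishing homogeneous part of $P$. The implicit function theorem then gives a root with $s=-v^2z^2+O(1)$. If $v^2$ is real and smaller than $\Lambda^2$, the corresponding frequencies are
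\begin{equation}\label{eikonal}
\omega=\pm m\sqrt{1-\frac{v^2}{\Lambda^2}}-i\Big(n+\frac12\Big)+O(|m|^{-1}).
\end{equation}
The photon ring frequencies of \cite{KLS} correspond to $v^2=1$. For $v^2>0$, the operator $s+v^2z^2$ is the scalar wave operator of the black hole with warp factor $\Lambda/v$.

Generic couplings give three different values of $v^2$, one of which is $\gamma/\eta$ and none of which is $1$. The eikonal universality of the lower spins therefore fails for gravitons. A related effect is known in higher curvature gravity in four dimensions \cite{CD}.

When $\eta\gamma\neq0$, the expression (\ref{top}) vanishes identically if and only if
\begin{equation}
\alpha_{11}=0,\qquad \alpha_{13}=-\eta,\qquad \alpha_{33}=\frac{\eta^2}{2\gamma},
\end{equation}
and there are then at most two families. These conditions hold in general massive gravity. They also hold for the Born-Infeld Lagrangian $\sqrt{\det(1+X/\mu^2)}$ of \cite{BI}. In general massive gravity with $b\neq0$, the quadratic part of (\ref{GMG}) gives
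\begin{equation}
v^2=1\qquad\text{and}\qquad v^2=\frac{3\Lambda(\kappa-3b\Lambda)}{3\Lambda(\kappa-3b\Lambda)-2b\Delta},
\end{equation}
provided that the denominator is nonzero. One graviton then follows the photon ring, and the other never does.

\section{Conclusion}\label{s5}

We have extended the algebraic derivation of the quasinormal modes of the self-dual warped AdS black hole to the metric perturbation, in all theories of the form (\ref{action}) at once. To obtain the spectrum of a given theory, one computes the derivatives (\ref{couplings}) of its Lagrangian and finds the roots of (\ref{P}). The overtones are spaced as for the lower spins. The number of families, the dependence of the Casimir on $m$ and the eikonal frequencies all depend on the theory.

Some questions are not settled here. For $m=0$ we have classified the highest weight modes away from the four points (\ref{exc}), but we have not shown that their towers contain all quasinormal modes. Multiple roots of $P$ call for a separate treatment of logarithmic modes. We have also not addressed the sign of the energy. Result (B) is local and holds for complex $z$, so it applies on the other quotients of spacelike warped AdS, where only the periodicity and boundary conditions have to be changed.

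\section*{Appendices}

\subsection*{A\quad The quadratic action}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We write $t=\Lambda/2$, and note that $\Sigma^\pm=\pm e^3\wedge e^\pm$ and $\Sigma^3=e^+\wedge e^-$. The gauge $\chi=0$ corresponds to $\delta e^\pm=\sigma e^\pm+A_\pm e^\mp$ and $\delta e^3=0$. With $B_\pm=D_\mp A_\pm-D_\pm\sigma$, the linearized torsion condition $d_\omega\delta e+\delta\omega\times e=0$ is solved by
\begin{equation}
\delta\omega^\pm=-(t\pm z)\sigma\,e^\pm+(t\mp z)A_\pm e^\mp,\qquad \delta\omega^3=B_+e^--B_-e^++2t\sigma\,e^3 .
\end{equation}
Set $V_\pm=-zB_\pm\pm\Lambda D_\pm\sigma$ and $W=D_-B_++D_+B_-$. Then $\delta R=d_\omega\delta\omega$ has the components
\begin{equation}
\begin{aligned}
\delta R^\pm&=(3t^2-z^2)\sigma\,\Sigma^\pm+(z\mp t)^2A_\pm\Sigma^\mp+V_\pm\Sigma^3,\\
\delta R^3&=V_-\Sigma^++V_+\Sigma^-+(W-6t^2\sigma)\Sigma^3 .
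\end{aligned}
\end{equation}
Using $\delta\Sigma^\pm=\sigma\Sigma^\pm-A_\pm\Sigma^\mp$ and $\delta\Sigma^3=2\sigma\Sigma^3$, we obtain
\begin{equation}
\delta X^\pm{}_\pm=U_1,\quad \delta X^3{}_3=U_3,\quad \delta X^\pm{}_3=V_\pm,\quad \delta X^\pm{}_\mp=S_\pm\equiv z(z\mp\Lambda)A_\pm ,
\end{equation}
with $U_1$ and $U_3$ as in (\ref{U}).

To second order, the off-diagonal entries shift $X_3$ by $2V_+V_-/\Delta$ and $2X_1$ by the opposite amount, while $\varepsilon^2=S_+S_-$. Define $f=(p_1e^\pm,p_3e^3)$ and $\F_0=\F(\bar X)-2p_1\bar X_1-p_3\bar X_3$. Up to cubic terms,
\begin{equation}\label{expand}
\F\epsilon=f\cdot R+\F_0\,\epsilon+\big(2\eta V_+V_-+\gamma S_+S_-+\tfrac12\alpha_{ab}U_aU_b\big)\epsilon ,
\end{equation}
where the first two terms are evaluated on the full perturbed frame.

We add to the action the term $\int\lambda\cdot d_\omega e$, which vanishes identically. Here $\lambda=(\lambda_1e^\pm,\lambda_3e^3)$ is a fixed form built from the background frame. We choose it so that the background is stationary under variations of $\omega$ alone. The second order part of $\omega(e)$ then drops out of the quadratic action. For constant $a_1,a_3$ and $a=(a_1e^\pm,a_3e^3)$ one has
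\begin{equation}
d_\omega a=t(a_3-a_1)(\Sigma^\pm,-2\Sigma^3),\qquad e\times a=\big((a_1+a_3)\Sigma^\pm,2a_1\Sigma^3\big).
\end{equation}
The stationarity condition $\kappa R+d_\omega f+e\times\lambda=0$ therefore gives
\begin{equation}\label{lam}
\lambda_1=t\eta\Delta-\tfrac\kappa2(\Delta-t^2),\qquad \lambda_3=-2t\eta\Delta+\tfrac\kappa2(\Delta+t^2).
\end{equation}
Variation of $e$ gives the background field equations
\begin{equation}
p_1\bar X_1+t(\lambda_3-\lambda_1)+\F_0=0,\qquad p_3\bar X_3-2t(\lambda_3-\lambda_1)+\F_0=0 .
\end{equation}
Their difference is $\Delta$ times (\ref{bg}), and the first of them reads
\begin{equation}\label{F0}
\F_0=p_1t^2-t\Delta(\kappa-3t\eta).
\end{equation}

The quadratic Lagrangian consists of the last term of (\ref{expand}) and five further terms. Dropping total derivatives and the factor $\epsilon$, these are
\begin{align}
\delta f\cdot\delta R&=2p_1\big[\sigma(3t^2-z^2)\sigma+A_-(z-t)^2A_+\big],\nonumber\\
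\tfrac12f\cdot(\delta\omega\times\delta\omega)&=p_3\big[\sigma(z^2+t^2)\sigma-A_-(z-t)^2A_+\big]-4t^2p_1\sigma^2,\nonumber\\
\lambda\cdot(\delta\omega\times\delta e)&=2\lambda_3\big[A_-(z-t)A_+-t\sigma^2\big]+4t\lambda_1\sigma^2,\\
\tfrac\kappa2\delta\omega\cdot\delta R&=\kappa\big[t\sigma(z^2-9t^2)\sigma-A_-(z-t)^3A_++\Lambda\sigma W+B_-zB_+\big],\nonumber\\
\F_0\,e^3\wedge\delta e^+\wedge\delta e^-&=\F_0(\sigma^2-A_-A_+).\nonumber
\end{align}
We eliminate $p_1,p_3,\lambda_1,\lambda_3,\F_0$ with (\ref{couplings}), (\ref{bg}), (\ref{lam}) and (\ref{F0}). The terms without $D_\pm$, including $\gamma S_+S_-$ and leaving aside $\alpha_{ab}$, then add up to
\begin{align}
&A_-z\Big[E_+\Delta-(z-\Lambda)\big(\kappa(z-2\Lambda)+2\eta\Lambda^2\big)+\gamma z(z-\Lambda)^2\Big]A_+\nonumber\\
&\quad+\sigma\Big[\tfrac12\kappa\Lambda(\Lambda^2-2z^2-4\Delta)+2\eta\big(\Delta(z^2+\Lambda^2)-\Lambda^2w\big)\Big]\sigma .\label{noD}
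\end{align}
The terms with $D_\pm$ are $\kappa\Lambda\sigma W+\kappa B_-zB_++2\eta V_+V_-$. Between two factors of $\sigma$ only the part even in $z$ contributes, so integration by parts turns them into
\begin{align}
&-A_-zE_+\tc_+A_++\sigma u_-E_+D_-^2A_++\sigma u_+E_-D_+^2A_-\nonumber\\
&\quad+\sigma\Big[\big(\eta(z^2+\Lambda^2)-\kappa\Lambda\big)s+\big(2\eta\Lambda^2-\tfrac12\kappa\Lambda\big)z^2\Big]\sigma .\label{withD}
\end{align}
Since $\Delta-\tc_+=-c_+-\Lambda(z-\Lambda)$, the operators between $A_-$ and $A_+$ in (\ref{noD}) and (\ref{withD}) add up to $-zN_+$. Those between the two factors of $\sigma$ add up to
\begin{equation}
(s+2\Delta)\big(\eta(z^2+\Lambda^2)-\kappa\Lambda\big)+\tfrac12\kappa\Lambda(\Lambda^2-3z^2)+2\eta\Lambda^2(2z^2-\Lambda^2),
\end{equation}
which is the expansion of $M/2$ in (\ref{defs}). This proves (\ref{Q}).

\subsection*{B\quad The determinant}
\setcounter{equation}{0}
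\renewcommand{\theequation}{B.\arabic{equation}}

We work with rational functions of $s$ and $z$ at generic couplings. The result is a polynomial identity and hence holds for all couplings. Define
\begin{equation}
T_0=\sum_\pm\pm\frac{E_\pm F_\pm\tc_\pm}{zN_\pm},\qquad T_1=\sum_\pm\pm\frac{u_\pm F_\pm\tc_\pm}{zN_\pm},\qquad T_2=\sum_\pm\pm\frac{c_\pm\tc_\pm}{zN_\pm}.
\end{equation}
From $E_\pm c_\pm=N_\pm-u_\pm^2F_\pm$, the definition of $M$ and $\sum_\pm\pm u_\mp\tc_\pm=zr$, we get
\begin{equation}\label{schur}
M+\sum_\pm\pm\frac{u_\mp^2E_\pm^2c_\pm\tc_\pm}{zN_\pm}=-w^2T_0,\qquad -r+\sum_\pm\pm\frac{u_\mp E_\pm c_\pm\tc_\pm}{zN_\pm}=-wT_1 .
\end{equation}
Let $\M_0$ be the matrix $\M$ at $\alpha_{ab}=0$. The first expression in (\ref{schur}) is the Schur complement obtained from $\M_0$ by eliminating $A_\pm$. Hence $\det\M_0=z^2w^2N_+N_-T_0$.

The full matrix is $\M=\M_0+\alpha_{ab}\,\zeta_a\theta_b$. Here $\theta_1=(0,w,0)$ and $\theta_3=(D_-^2,-r,D_+^2)$ are rows, and $\zeta_1=(0,w,0)^T$ and $\zeta_3=(D_+^2,-r,D_-^2)^T$ are columns. By (\ref{schur}), the $2\times2$ matrix $G_{ab}=\theta_a\M_0^{-1}\zeta_b$ has the entries
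\begin{equation}
G_{11}=-\frac1{T_0},\qquad G_{13}=G_{31}=\frac{T_1}{T_0},\qquad G_{33}=-T_2-\frac{T_1^2}{T_0}.
\end{equation}
Using $\det\M=\det\M_0\,\det(1+\alpha G)$, we find $\det\M=z^2w^2P$ with
\begin{equation}\label{PT}
P=N_+N_-\big[T_0+2\alpha_{13}T_1+(\det\alpha)T_2-\alpha_{11}-\alpha_{33}(T_0T_2+T_1^2)\big].
\end{equation}

For the last term, multiplying out gives
\begin{align}
z^2N_+N_-(T_0T_2+T_1^2)={}&F_+\tc_+^2N_-+F_-\tc_-^2N_+\nonumber\\
&-\tc_+\tc_-\sum_\pm F_\pm\big(E_\pm c_\mp+wF_\mp\big).
\end{align}
Now $E_\pm c_\mp+wF_\mp=N_\mp\mp z(4\eta c_\mp+2u_\mp F_\mp)$. Moreover $\tc_+-\tc_-=3\Lambda z$ and $\{F,c\}=-\gamma s-\rho\Lambda$. Therefore
\begin{align}
N_+N_-(T_0T_2+T_1^2)&=3\Lambda\{F\tc,N\}+4\tc_+\tc_-\big(\eta\{F,c\}+F_+F_-\big)\nonumber\\
&=3\Lambda\{F\tc,N\}+4\tc_+\tc_-\big[\rho(\rho-\eta\Lambda)-\gamma(\eta s+\gamma z^2)\big].
\end{align}
Inserting this in (\ref{PT}) gives (\ref{P}).

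For general massive gravity, put $\tau=\Cas-2-z^2$. Then
\begin{equation}
\begin{gathered}
2\tc_\pm=\tau\pm3\Lambda z,\qquad 2N_\pm=(\kappa\mp4bz)\Cas+\rho(\Lambda\mp z)(2\Lambda\mp z),\\
\Omega_\pm=\rho^2-3b\Lambda\rho-4b^2-2b^2\tau\mp2b(\rho-2b\Lambda)z ,
\end{gathered}
\end{equation}
and the last term of (\ref{P}) is $-b(\tau^2-9\Lambda^2z^2)\big[\rho(\rho-2b\Lambda)-4b^2\Cas\big]$. In the sum the terms in $z^4$ cancel, and what remains is (\ref{GMG}).

\end{document}
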